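\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vol}{\operatorname{vol}}

\title{An obstruction to the maximality of patchworked hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that primitive patchworking cannot always reach the Smith--Thom bound in a nonsingular toric variety, however large the degree. For $n$ large, no primitive T-hypersurface of large multidegree in $(\PP^1)^n$ is maximal, whatever the triangulation and the signs. Every dimension $n\geq 17$ contains a nonsingular toric variety with the same defect.
\end{abstract}

\maketitle

Write $b_*$ for the sum of the mod $2$ Betti numbers. Every real algebraic variety $X$ satisfies the Smith--Thom inequality
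$$b_*(X(\R))\leq b_*(X(\C)),$$
and $X$ is called \emph{maximal} if the two sides agree. One of the main problems of the subject is to decide which families of varieties have maximal members. Nonsingular projective toric varieties are maximal (see [Bih]), while Hower [How] found a singular one which is not. We consider hypersurfaces in the nonsingular ones, using a close relative of the spectral sequence in those two papers.

The main source of such hypersurfaces is Viro's patchworking [Vir]. Let $\Delta\subset\R^n$ be a nonsingular lattice polytope, $K$ a unimodular triangulation of $\Delta$, and $\varepsilon$ a $\Z_2$-valued function on the vertices of $K$. These data determine a piecewise linear hypersurface $X(\R)$ in the real toric variety of $\Delta$, called a \emph{primitive T-hypersurface}. If $K$ is convex, $X(\R)$ is isotopic to the real part of a nonsingular algebraic hypersurface $X$ with Newton polytope $\Delta$. We also allow nonconvex $K$, and then $X(\C)$ denotes any nonsingular complex hypersurface with Newton polytope $\Delta$.

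Maximal primitive T-curves exist for every polygon. Bertrand [Be2] constructed maximal primitive T-surfaces for all nonsingular Nakajima polytopes of dimension three, hence in $(\PP^1)^3$ in every multidegree. Itenberg and Viro announced maximal primitive T-hypersurfaces of every degree in every projective space (see [Be1]), and published an asymptotic version [Ite]. Bertrand [Be1] extended the asymptotic version to the dilates of any polytope. He also found individual singular polytopes which support no maximal hypersurface. For nonsingular polytopes, Chenal [Che] obtained conditions which rule out particular triangulations. These results leave open whether a well chosen triangulation always gives a maximal hypersurface in large degree. We prove that it does not, even in products of projective spaces.

\begin{theorem}
Let $V=\PP^{m_1}\times\dots\times\PP^{m_r}$ have dimension $n$, and suppose $m_i\leq 10^{-10}n$ for all $i$. If $d_1,\dots,d_r$ are all sufficiently large, then no primitive T-hypersurface of multidegree $(d_1,\dots,d_r)$ in $V$ is maximal. In particular, this holds for $(\PP^1)^n$ when $n\geq 10^{10}$.

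The same conclusion holds for $Y^r$ and for $Y\times(\PP^1)^r$, where $Y$ is any polarized nonsingular projective toric variety of positive dimension and $r$ is large enough.
\end{theorem}

\begin{theorem}
Let $Y$ be a nonsingular projective toric variety of dimension $n\geq 17$. There are a nonsingular projective toric variety $V$, a toric birational morphism $V\to Y$, and an ample line bundle $L$ on $V$ such that for every $d\geq1$, no primitive T-hypersurface of class $L^{d}$ is maximal.
\end{theorem}

The constants are not optimized. The theorems concern primitive patchworking only, and we do not claim that these linear systems contain no maximal algebraic hypersurface at all.

We identify a simplex of $K$ with its set of vertices. Call a simplex \emph{interior} if it lies in no facet of $\Delta$, and \emph{doubly interior} if it has two disjoint interior faces. We first show that maximality forces every doubly interior simplex to have a very small star. We then count lattice points to show that no triangulation can meet this requirement.

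We begin with the spectral sequence of Renaudineau and Shaw [Ren], in the form given in [Bru]. Put $M=\Z^n$. For a face $G$ of $\Delta$, let $M_G$ be the lattice of vectors parallel to $G$, and put $W_G=\operatorname{Hom}(M_G,\Z_2)$ and $W=W_\Delta$. A simplex $\sigma\subset G$ is \emph{monochromatic} for $\xi\in W_G$ if
$$\varepsilon(v)+\varepsilon(v')+\xi(v-v')=0\qquad\text{for all }v,v'\in\sigma.$$
Since $K$ is unimodular, these $\xi$ form an affine subspace of $W_G$ of codimension $\dim\sigma$.

Let $C$ be the $\Z_2$-vector space with basis the triples $(G,\sigma,\xi)$, where $\sigma\subset G$ is a nonempty simplex of $K$ and $\xi\in W_G$. It is a chain complex, graded by $\dim G-\dim\sigma$, with
$$\partial(G,\sigma,\xi)=\sum_{\sigma'}(G,\sigma',\xi)+\sum_{G'}(G',\sigma,\xi|_{M_{G'}}).$$
Here $\sigma'$ runs over the simplices in $G$ obtained by adding one vertex to $\sigma$, and $G'$ runs over the facets of $G$ containing $\sigma$. The triples in which $\sigma$ is not monochromatic for $\xi$ span a subcomplex $C^X$. Put
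$$\mathcal F_p(G,\sigma)=\sum_{e\text{ an edge of }\sigma}\textstyle\bigwedge^p e^\perp\ \subset\ \bigwedge^pW_G .$$
These spaces form a complex $\mathcal F_p$, whose boundary map is given by the same rule. We use the following two results. They are proved in [Ren] and [Arn] for convex $K$, and in [Bru] in general:
\begin{equation}\label{known}
H_q(C^X)\cong H_q(X(\R);\Z_2),\qquad \dim H_q(\mathcal F_p)=h^{p,q}(X(\C)).
\end{equation}

Now $C$ is a direct sum of group algebras $\Z_2[W_G]$, one for each pair $(G,\sigma)$. The powers $\m^p$ of the augmentation ideals define subcomplexes $C^{(p)}\subset C$. Recall that $\m^p$ is spanned by the sums $[E]=\sum_{\xi\in E}\xi$ over the $p$-dimensional affine subspaces $E$, and that $\m^p/\m^{p+1}=\bigwedge^pW_G$. Polynomial functions of degree less than $p$ on $W_G$, extended linearly, vanish on $\m^p$.

The graded pieces of the induced filtration on $C^X$ are the complexes $\mathcal F_p$. Indeed, they contain the $\mathcal F_p$, because an edge $e$ fails to be monochromatic exactly on a coset of $e^\perp$. The annihilator of $\bigoplus_p\mathcal F_p(G,\sigma)$ in $\bigwedge (M_G/2M_G)$ consists of the multiples of the wedge product of the edge vectors at one vertex of $\sigma$. Its dimension $2^{\dim G-\dim\sigma}$ is the number of $\xi$ for which $\sigma$ is monochromatic, so the containment is an equality.

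Suppose $X$ is maximal. By \eqref{known}, the complex $C^X$ and its associated graded complex have homology of the same dimension. The spectral sequence therefore collapses at $E^1$, which means that
\begin{equation}\label{strict}
\partial C^X\cap C^{(p)}=\partial\,(C^X\cap C^{(p)})\qquad\text{for all }p.
\end{equation}

We need some notation for links. Put $\hat M=M\oplus\Z$ and $\hat v=(v,1)$. If $B$ is an interior simplex, the simplices of its link span a complete nonsingular fan $\Sigma_B$ in the lattice $\hat M/\langle\hat v: v\in B\rangle$. An interior $(n-1)$-simplex $\omega$ lies in exactly two $n$-simplices $\omega\cup w$ and $\omega\cup w'$, and there are unique integers $\alpha_v$ with
\begin{equation}\label{wall}
\hat w+\hat w'=\sum_{v\in\omega}\alpha_v\hat v .
\end{equation}
In particular $\sum\alpha_v=2$.

The first lemma evaluates one entry of the first differential. This differential underlies Haas' theorem on maximal T-curves [Haa], [Ren], and it was studied in all dimensions by Chenal [Che]. The numbers $c(\sigma)$ in the proof are Minkowski weights in the sense of [FuS].

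\begin{lemma}
Suppose $X$ is maximal. If an $(n-1)$-simplex $\omega$ is the disjoint union of two interior faces $A$ and $B$, then
$$\varepsilon(w)+\varepsilon(w')+\sum_{v\in\omega}\alpha_v\varepsilon(v)=\sum_{v\in B}\alpha_v\qquad\text{in }\Z_2 .$$
\end{lemma}

\begin{proof}
Let $a=|A|$, so that $1\leq a\leq n-1$. We construct a cochain from $B$ and a chain from $A$, and pair them.

Let $S$ be the complex toric manifold of $\Sigma_B$. It has dimension $a+1$. Each vertex $u$ of the link of $B$ gives a divisor class $D_u\in H^2(S;\Z_2)$. Put $D_u=0$ for vertices outside the closed star of $B$. By the linear relations among toric divisors [Ful], there are unique classes $D_v$, $v\in B$, such that
\begin{equation}\label{linear}
\sum_{u}\hat u\otimes D_u=0\qquad\text{in }\hat M\otimes H^2(S;\Z_2),
\end{equation}
where the sum is over all vertices of $K$. For a set $\sigma$ of $a+1$ vertices put $c(\sigma)=\int_S\prod_{u\in\sigma}D_u\in\Z_2$. This is $0$ unless $\sigma\cup B$ is a simplex of $K$, and it is $1$ if $\sigma$ lies in the link of $B$.

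Write $\hat\sigma$ for the wedge product of the vectors $\hat v$, $v\in\sigma$, taken mod $2$. Let $\tau$ be a simplex with $a$ vertices. Multiply \eqref{linear} by $\prod_{v\in\tau}D_v$, integrate, and take the wedge product with $\hat\tau$. We obtain
\begin{equation}\label{balance}
\sum_{\sigma\supset\tau}c(\sigma)\,\hat\sigma=0,
\end{equation}
where the sum is over the $a$-simplices of $K$ containing $\tau$. For $u\notin A$ we have $c(A\cup u)=0$ unless $u\in B\cup\{w,w'\}$. Comparing \eqref{balance} for $\tau=A$ with \eqref{wall} gives
\begin{equation}\label{values}
c(A\cup w)=c(A\cup w')=1,\qquad c(A\cup v)=\alpha_v\quad(v\in B).
\end{equation}

Let $P_j$ be the space of polynomial functions of degree at most $j$ on $W$. Then $P_a/P_{a-1}=\bigwedge^a(M/2M)$. For an $a$-simplex $\sigma=\{v_0,\dots,v_a\}$, let $\chi_\sigma$ be the indicator function of the set of $\xi$ for which $\sigma$ is monochromatic. It lies in $P_a$, and its class modulo $P_{a-1}$ is $(v_1-v_0)\wedge\dots\wedge(v_a-v_0)$. This class is the contraction of $\hat\sigma$ with the last coordinate of $\hat M$. So by \eqref{balance}, the simplicial chain $\sum_\sigma c(\sigma)\,\sigma\otimes\chi_\sigma$ of $K$ is a cycle with coefficients in $P_a/P_{a-1}$.

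Since $K$ is contractible and $a\geq 1$, this cycle is a boundary. Hence there is a simplicial $(a+1)$-chain $\sum_\rho\rho\otimes g_\rho$ with $g_\rho\in P_a$ such that
\begin{equation}\label{psi}
\sum_{\rho\supset\sigma}g_\rho\equiv c(\sigma)\chi_\sigma\pmod{P_{a-1}}
\end{equation}
for every $a$-simplex $\sigma$. Define a linear form $g$ on $C$ by $g(\Delta,\rho,\xi)=g_\rho(\xi)$ for $(a+1)$-simplices $\rho$, and by zero on all other triples. The form $g\circ\partial$ is supported on the triples $(\Delta,\sigma,\xi)$ with $\dim\sigma=a$, where it is given by the left side of \eqref{psi}. Now $P_{a-1}$ annihilates $\m^a$, and $\chi_\sigma$ vanishes on the triples of $C^X$. Therefore
\begin{equation}\label{vanish}
g(\partial z')=0\qquad\text{for all }z'\in C^X\cap C^{(a)}.
\end{equation}

Next choose $\xi_0\in W$ for which $A$ is monochromatic. Choose an affine subspace $E\subset W$ of dimension $a-1$ in which $\xi_0$ is the only such point. Let $U$ be the set of vertices $u\notin A$ such that $A\cup u$ is a simplex and is monochromatic for $\xi_0$. For $u\in U$, choose an affine subspace $E_u$ of dimension $a$ in which $\xi_0$ is the only point making $A\cup u$ monochromatic. Put
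$$y=\sum_{u\in U}(\Delta,A\cup u,[E_u])\in C^{(a)},\qquad z=\partial(\Delta,A,[E])+y .$$
As $A$ is interior, $z$ involves no proper face of $\Delta$. The monochromatic triples in its two summands are exactly the $(\Delta,A\cup u,\xi_0)$ with $u\in U$, and these cancel. So $z\in C^X$, and $\partial y=\partial z$ lies in $\partial C^X\cap C^{(a)}$. By \eqref{strict} and \eqref{vanish} we have $g(\partial y)=0$. By \eqref{psi}, this says
$$\sum_{u\in U}c(A\cup u)=0 .$$

Put $s_u=\varepsilon(u)+\xi_0(u)$, and let $s$ be the common value of $s_v$ on $A$. A vertex $u\in B\cup\{w,w'\}$ belongs to $U$ exactly when $1+s_u+s=1$. Using \eqref{values}, and the congruence $\sum_{B}\alpha_v\equiv\sum_{A}\alpha_v \pmod 2$, we find
$$0=s_w+s_{w'}+\sum_{v\in B}\alpha_v(1+s_v+s)=s_w+s_{w'}+\sum_{v\in\omega}\alpha_vs_v+\sum_{v\in B}\alpha_v .$$
The terms involving $\xi_0$ cancel by \eqref{wall}, and the lemma follows.
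\end{proof}

The left side of the formula in Lemma 1 does not depend on how $\omega$ is divided. This allows us to eliminate the signs.

\begin{lemma}
Suppose $X$ is maximal. Then a doubly interior simplex $T$ with $t$ vertices lies in at most $2^{n+1-t}$ simplices of dimension $n$.
\end{lemma}

\begin{proof}
Put $m=n+1-t$. The claim is clear for $m\leq1$, so assume $m\geq2$. Let $A$ and $B$ be disjoint interior faces of $T$. Let $\omega\supset T$ be an $(n-1)$-simplex and let $u\in\omega\setminus T$. Apply Lemma 1 to the partition of $\omega$ with second part $B$, and to the partition with second part $B\cup u$. In both cases the first part contains $A$, so it is interior. Subtracting the two formulas shows that $\alpha_u$ is even.

Thus, whenever we cross a wall of the $m$-dimensional fan $\Sigma_T$, the generator which leaves and the generator which enters are congruent mod $2$. The generators of all maximal cones therefore reduce to the same basis mod $2$. Label the elements of this basis $1,\dots,m$. Let $\iota_j$ be the involution on the set of maximal cones which exchanges the generator labelled $j$. These involutions generate a transitive group.

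The quotient fan at a cone of codimension two is a complete nonsingular fan in the plane. Its consecutive generators satisfy relations $u_{i-1}+u_{i+1}=\beta_iu_i$, and we have just seen that every $\beta_i$ is even. A complete nonsingular plane fan with three rays has $\beta_i=-1$, and one with five or more rays has some $\beta_i=1$ [Ful, \S2.5]. So there are exactly four rays. It follows that the $\iota_j$ commute, and the group they generate has order at most $2^m$.
\end{proof}

We turn to the counting. Let $\Delta_0=Q_1\times\dots\times Q_r$ be a fixed product of nonsingular lattice polytopes, where $r=1$ is allowed. Let $\Delta=d_1Q_1\times\dots\times d_rQ_r$. We use the evident linear map to regard subsets of $\Delta_0$, and functions on it, as living on $\Delta$. Let $\mu$ be Lebesgue measure on $\Delta_0$, scaled to have total mass $1$. Below, $o(1)$ denotes a quantity which does not depend on $K$ and tends to $0$ as $\min d_i\to\infty$.

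The triangulation $K$ has $n!\vol\Delta$ simplices of dimension $n$. A simplex with $p$ vertices is determined by its barycenter, which is a point of $\frac1pM$. Hence, for a compact set $\Omega\subset\Delta_0$,
\begin{equation}\label{count}
\#\{\tau\in K: |\tau|=p,\ \text{the barycenter of }\tau\text{ is in }\Omega\}\leq\bigl(p^n\mu(\Omega)+o(1)\bigr)\vol\Delta .
\end{equation}
Take $\Omega=\Delta_0$ and apply Lemma 2. If $X$ is maximal, the number of $n$-simplices having a doubly interior face with $t$ vertices is at most
\begin{equation}\label{few}
\bigl(2^{n+1-t}\,t^n+o(1)\bigr)\vol\Delta .
\end{equation}
When $t$ is small compared to $n$, this is a small part of the total. We prove both theorems by showing that nearly all $n$-simplices do have such a face.

\begin{proof}[Proof of Theorem 1]
For a facet $F$ of a polytope, let $h_F$ be the affine function which vanishes on $F$ and has maximum $1$ on the polytope. Suppose $\kappa\geq1$ is a number such that
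\begin{equation}\label{kappa}
\int\exp\Bigl(-\theta\sum_{F\in\mathcal S}h_F\Bigr)\,d\mu\leq\Bigl(\frac\kappa\theta\Bigr)^{|\mathcal S|}
\end{equation}
for all $\theta>0$ and all sets $\mathcal S$ of facets of $\Delta_0$. If $\kappa$ works for each $Q_i$, then it works for their product.

For an $m$-simplex we may take $\kappa=m$. Indeed, any $j\leq m$ of its barycentric coordinates have joint density at most $m^j$. For all $m+1$ of them the integral is $e^{-\theta}\leq((m+1)/e\theta)^{m+1}\leq(m/\theta)^{m+1}$. Some $\kappa$ works for any simple polytope. If the facets in $\mathcal S$ meet, then the $h_F$ have bounded joint density. If they do not, then $\sum_{\mathcal S}h_F$ has a positive lower bound.

Let $f$ be the number of facets of $\Delta_0$. We prove the theorem under the hypothesis
\begin{equation}\label{hyp}
\kappa f\leq 2\cdot10^{-10}\,n^2 .
\end{equation}
For a product of projective spaces we have $f\leq 2n$ and $\kappa=\max m_i$, so \eqref{hyp} holds. For $Y^r$ and $Y\times(\PP^1)^r$, the number $\kappa$ is fixed and $f$ grows linearly with $n$, so \eqref{hyp} holds for large $r$. Since $f>n$, the hypothesis implies $n>10^9$.

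Suppose $X$ is maximal. As in the construction of line shellings, choose a vector $\zeta\in\R^n$ which is parallel to no $(n-1)$-simplex of $K$. For each $n$-simplex $\sigma$ write $\zeta=\sum_{v\in\sigma}\lambda_vv$ with $\sum\lambda_v=0$. No $\lambda_v$ is zero, so the signs of the $\lambda_v$ divide $\sigma$ into two nonempty faces $\sigma^+$ and $\sigma^-$. Moving a short way from the barycenter of $\sigma^-$ in the direction $\zeta$, we enter the interior of $\sigma$. The same holds for $\sigma^+$ and $-\zeta$. Hence each of the maps $\sigma\mapsto\sigma^-$ and $\sigma\mapsto\sigma^+$ is injective.

Put $\ell=\lfloor n/10\rfloor$. Call a simplex \emph{bad} if it has no interior face with at most $\ell$ vertices. We bound the number of bad simplices with at most $n$ vertices. Those which are not interior have their barycenters in $\partial\Delta$. By \eqref{count} there are only $o(1)\vol\Delta$ of them.

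Let $R$ be a bad interior simplex with $p\leq n$ vertices and barycenter $x$. Then $p>n/10$. For a facet $F$, let $j_F\geq1$ be the number of vertices of $R$ outside $F$. Since $h_F\leq1$, we have $j_F\geq p\,h_F(x)\geq n\,h_F(x)/10$. Select each vertex of $R$ independently with probability $1/100$. Then, for each facet which contains all the selected vertices, add one vertex of $R$ outside that facet. The result is an interior face of $R$, so it always has more than $n/10$ vertices. Its expected number of vertices is at most $n/100+\sum_Fe^{-j_F/100}$. Therefore $x$ lies in the compact set
$$\Omega=\Bigl\{\,\sum_F y_F\geq 0.09\,n\Bigr\},\qquad\text{where } y_F=e^{-nh_F/1000}.$$

We have $e^{12y}\leq1+e^{12}y$ for $0\leq y\leq1$. By Markov's inequality, \eqref{kappa} and \eqref{hyp},
\begin{align*}
\mu(\Omega)&\leq e^{-1.08n}\int\prod_F(1+e^{12}y_F)\,d\mu
\leq e^{-1.08n}\Bigl(1+\frac{1000\,e^{12}\kappa}{n}\Bigr)^{f}\\
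&\leq\exp\bigl(-1.08\,n+1.7\cdot10^8\,\kappa f/n\bigr)\leq e^{-1.04n}.
\end{align*}
Now sum \eqref{count} over $p\leq n$, and use $n^n\leq e^n\,n!$. The number of bad simplices with at most $n$ vertices is at most $(ne^{-0.04n}+o(1))\,n!\vol\Delta$. By injectivity, at most twice this many $n$-simplices $\sigma$ have $\sigma^+$ or $\sigma^-$ bad.

Every other $n$-simplex has two disjoint interior faces with at most $\ell$ vertices each. So it has a doubly interior face with exactly $t=2\ell\leq n/5$ vertices. The function $2^{-t}t^n$ is increasing for $0\leq t\leq n$, and $2^{4/5}e/5<0.95$. Thus
$$2^{n+1-t}\,t^n\leq2\cdot2^{4n/5}(n/5)^n\leq2\,(0.95)^n\,n! .$$
Adding the two counts, by means of \eqref{few}, and dividing by $n!\vol\Delta$, we obtain
$$1\leq2ne^{-0.04n}+2\,(0.95)^n+o(1).$$
This is false once all the $d_i$ are large, so $X$ is not maximal.
\end{proof}

\begin{proof}[Proof of Theorem 2]
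We take a polytope which is nearly round. Fix $\eta>0$, and let $Q$ be a rational polytope very close to the Euclidean unit ball $\mathbb B$. By toric resolution of singularities, there is a nonsingular projective fan $\Sigma$ refining both the normal fan of $Q$ and the fan of $Y$. Let $Q'$ be a lattice polytope with normal fan $\Sigma$. For every rational $\gamma>0$, the Minkowski sum $Q+\gamma Q'$ has normal fan $\Sigma$. Taking $\gamma$ small and rescaling, we obtain a nonsingular lattice polytope $\Delta_0$ with normal fan $\Sigma$ such that
$$\varrho\,\mathbb B\subset\Delta_0\subset(1+\eta)\varrho\,\mathbb B$$
for some $\varrho>0$.

Each facet of $\Delta_0$ is convex and misses the interior of $\varrho\,\mathbb B$, so its diameter is at most $\delta=2\varrho\sqrt{2\eta+\eta^2}$. Let $\Omega$ be the set of points of $\Delta_0$ within distance $\delta$ of the boundary. Then $\mu(\Omega)\to0$ as $\eta\to0$. For $n\geq17$ we have $8^{n-1}<n!$, so we may choose $\eta$ with
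\begin{equation}\label{choice}
8^{n-1}+2n^n\mu(\Omega)<n! .
\end{equation}

Let $\Delta=d\Delta_0$, and suppose $X$ is maximal. By \eqref{few} with $t=4$, at most $(8^{n-1}+o(1))\vol\Delta$ of the $n$-simplices contain two disjoint interior edges. Let $\sigma$ be any other $n$-simplex. Its interior edges meet pairwise, so either they all pass through one vertex or they form a triangle. In both cases $\sigma$ has an $(n-1)$-dimensional face $\omega$, and $\omega$ has a vertex $v$, such that every edge of $\omega$ at $v$ lies in a facet of $\Delta$. Then $v\in\partial\Delta$, and all of $\omega$ lies within distance $d\delta$ of $v$. So the barycenter of $\omega$ is in $\Omega$. Each such $\omega$ belongs to at most two $n$-simplices, and \eqref{count} gives
$$n!\leq8^{n-1}+2n^n\mu(\Omega)+o(1).$$
This contradicts \eqref{choice} for all $d$ beyond some $d_0$. Let $V$ be the toric variety of $\Sigma$, and let $L$ be the line bundle of a multiple $d_1\Delta_0$ with $d_1>d_0$.
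\end{proof}

Neither theorem is vacuous. Products of dilated standard simplices have convex unimodular triangulations, and by [Kem] so do suitable multiples of any lattice polytope. For projective space itself the constant in \eqref{kappa} is $n$, so \eqref{hyp} fails. The argument therefore neither confirms nor contradicts the announcement of Itenberg and Viro, although any triangulation realizing it must satisfy Lemma 2.

\end{document}
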